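\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newtheorem{main}{\sc Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{When the Morse index is infinite, transversality is not generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the functions on a Hilbert space with bounded derivatives up to order $k$, $3\leq k\leq\infty$, Morse functions are generic near $f$ if and only if the Hessian of $f$ is uniformly Fredholm at almost critical points. Every other $f$ lies in the closure of an open set in which the generic function has a Cantor set of degenerate critical points. Moreover, if two critical points of a Morse function have infinite Morse index and co-index and are joined by a gradient flow line, there is an open set of Riemannian structures in which, generically, their unstable and stable manifolds fail to be transverse along a Cantor set of flow lines.
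\end{abstract}

\section*{Introduction}

Let $M$ be a non-empty open subset of an infinite dimensional separable real Hilbert space $H$.\footnote{Every separable infinite dimensional Hilbert manifold is diffeomorphic to such a set \cite{ee70}.} Morse theory on $M$ rests on two transversality conditions. The function $f:M\to\R$ should be Morse, that is, its Hessian should be invertible at each critical point. The Riemannian structure $g$ should be such that the unstable and stable manifolds $W^u(x;g)$, $W^s(y;g)$ of the flow of $-\mathrm{grad}_g f$ meet transversally for all critical points $x,y$.

In finite dimension both conditions are \emph{generic}, meaning that they hold on a residual set \cite{sma61}. In infinite dimension genericity is obtained from the Sard--Smale theorem \cite{sma65}, which needs a Fredholm hypothesis. This gives the first condition when the Hessian is Fredholm. It gives the second one when the Morse indices are finite \cite{am06}, or when some extra structure forces the intersections to be Fredholm \cite[Proposition 1.4]{am04}, \cite{as22}.

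Abbondandolo and Majer \cite{am04} showed that, if indices and co-indices are infinite, the dimensions of the intersections can be prescribed by the choice of $g$. Their Riemannian structures are special ones, for which the intersections are Fredholm by construction. Which form of transversality is generic is among the basic questions listed in \cite{am05}, where an answer is announced in the presence of an extra structure. Without a Fredholm hypothesis, it is known that Sard's theorem fails \cite{kup65,lrt24}, and that maps can nevertheless be $C^0$-approximated by maps with few critical values, or with none \cite{em68,ac04,adg19}. These facts do not settle the question. For instance, Kupka's counterexample has compact Hessian, so adding a small multiple of $|x|^2$ brings it within the scope of the Sard--Smale theorem.

We show that both genericity statements are false in general. Let $C^k_b(M)$ be the Banach space (Fr\'echet space, if $k=\infty$) of $C^k$ functions whose derivatives of order $0,\dots,k$ are bounded. We call $f$ \emph{uniformly Fredholm} if there is $c>0$ such that the essential spectrum of $D^2f(p)$ misses $]-c,c[$ whenever $|\nabla f(p)|<c$.

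\begin{main}\label{A}
Let $3\leq k\leq\infty$.
\begin{enumerate}
\item The uniformly Fredholm functions form an open subset of $C^k_b(M)$, in which Morse functions are generic.
\item The complementary set, which is non-empty, is the closure of its interior. A generic function in this interior has a Cantor set of critical points at which the Hessian is not Fredholm and has infinite index and co-index.
\end{enumerate}
In particular, Morse functions are generic in some neighborhood of $f$ if and only if $f$ is uniformly Fredholm.
\end{main}

Let $\G$ be the space of Riemannian structures $\langle G(p)\cdot,\cdot\rangle$ on $M$ such that $G$ is uniformly positive and has bounded derivatives of every order, with the $C^\infty_b$ topology. It is a Baire space. A pair $(V,W)$ of closed subspaces is \emph{semi-Fredholm} if $V+W$ is closed and one of $\dim V\cap W$, $\mathrm{codim}\,(V+W)$ is finite.

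\begin{main}\label{B}
Let $x\neq y$ be critical points of a smooth Morse function $f$ on $M$, whose derivatives of every order are bounded on a neighborhood of $x$.\footnote{By the Morse Lemma, this can always be arranged by a change of coordinates, see \cite[Lemma 2.2]{am04}.}
\begin{enumerate}
\item Let $g_0\in\G$ be such that $W^u(x;g_0)$ and $W^s(y;g_0)$ meet at a point where their tangent spaces are not a semi-Fredholm pair. Then $g_0$ lies in the closure of an open set $\mathcal U\subset\G$ such that, for a generic $g\in\mathcal U$, the intersection $W^u(x;g)\cap W^s(y;g)$ is non-transverse along a Cantor set of flow lines.
\item Such a $g_0$ exists whenever $x$ and $y$ have infinite Morse index and co-index and are joined by a flow line for some element of $\G$.
\end{enumerate}
\end{main}

So the Fredholm hypothesis in the classical genericity theorems is necessary in Theorem \ref{A}, and a semi-Fredholm one is necessary in Theorem \ref{B}. The assumption on the indices in Theorem \ref{B} (ii) is also needed, because the tangent spaces are always a semi-Fredholm pair if one of the four numbers is finite. These are statements about Baire category. We do not prove that the transversality conditions fail to be dense, and the case $k=2$ of Theorem \ref{A} is not covered.

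The proofs follow the pattern of Newhouse's theorem \cite{new74}: one finds a persistent degeneracy and reproduces it at smaller and smaller scales. Here a single degenerate point is easily removed. What persists is a \emph{sequence} of almost degenerate points. We build models in which the degeneracy is carried by many blocks, each active on a bounded part of $\R^n$. A perturbation removing it would yield a Lipschitz map which is not small and whose components have small supports, and this is impossible for large $n$. This obstruction is a Gaussian form of the failure of property A in high dimensional products, discovered by Nowak \cite{now07}. Next we show that near an almost degenerate point one can make the function flat to any finite order along an infinite dimensional manifold, so that there is room for two small copies of the model. A Banach--Mazur game then produces the Cantor set.

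\section{Preliminary lemmata}

For a bounded operator $T$ between infinite dimensional Hilbert spaces we set
\[
\gamma(T)=\inf\Bigl\{\liminf_{i\to\infty}|Tw_i| \Bigm| |w_i|=1,\ w_i\rightharpoonup0\Bigr\}.
\]
The function $\gamma$ is $1$-Lipschitz, and $\gamma(T)^2$ is the bottom of the essential spectrum of $T^*T$. The operator $T$ is semi-Fredholm if and only if $\gamma(T)+\gamma(T^*)>0$, and a surjective operator is semi-Fredholm. For a $C^1$ map $F$ on an open set $V$ we set
\[
\delta(F,V)=\inf_{V}\bigl(|F|+\gamma(DF)+\gamma(DF^*)\bigr).
\]
This number depends continuously on $F\in C^1_b$, and $f$ is uniformly Fredholm if and only if $\delta(\nabla f,M)>0$.

Let $\mu_{a,R}$ be the Gaussian measure on $\R^n$ with mean $a$ and covariance $(R^2/n)I$. By the Poincar\'e inequality, an $L$-Lipschitz real function has variance at most $L^2R^2/n$. In particular, $|x-a|$ concentrates at $R$. In Sections 1--3, $o(1)$ denotes a quantity which tends to $0$ as $n\to\infty$, at a rate depending only on constants fixed in advance. In the next three lemmata $J$ is a countable set, and $s=(s_j):\R^n\to\ell^2(J,H)$ is $L$-Lipschitz with $|s|\leq L$.

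\begin{lem}\label{half}
Let $0<d<R$. Assume that for each $j$ there is a unit vector $e_j\in\R^n$ such that $\langle x-a,e_j\rangle\geq d$ whenever $s_j(x)\neq0$ and $|x-a|\geq R-d$. Then $\int|s|^2\,d\mu_{a,R}=o(1)$.
\end{lem}

\begin{proof}
Let $a=0$. Multiply $s$ by a Lipschitz function of $|x|$ which is $0$ on $[0,R-d]$ and $1$ on $[R-d/2,\infty[$. This changes the integral by $o(1)$, so we may assume that $s_j$ vanishes outside $\{\langle x,e_j\rangle\geq d\}$. If $u$ is a coordinate of $s_j$ in an orthonormal basis of $H$, integration by parts gives
\[
d\int u^2\,d\mu_{0,R}\leq\int\langle x,e_j\rangle u^2\,d\mu_{0,R}\leq\frac{2R^2}{n}\int|u||\nabla u|\,d\mu_{0,R}.
\]
Summing over all coordinates of all the $s_j$, we have $\sum|\nabla u|^2\leq nL^2$ almost everywhere. Hence $\int|s|^2\,d\mu_{0,R}\leq 2R^2L^2/(d\sqrt n)$.
\end{proof}

\begin{lem}\label{ball}
If each $s_j$ vanishes outside a ball of radius $D$, then $\int|s|^2\,d\mu_{0,4D}=o(1)$.
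\end{lem}

\begin{proof}
If the ball of $s_j$ contains a point of norm at least $3D$, its center $c$ has norm at least $2D$. Apply Lemma \ref{half} with $d=D$ and $e_j=c/|c|$.
\end{proof}

Let $\A$ be a maximal $1$-separated subset of the ball $B_4\subset\R^n$. The unit balls centered at its points cover $B_4$, so $\#\A\geq4^n$. When $J=\A$, we call $s$ \emph{local} if $s_a(x)=0$ for $|x-a|^2\geq33/2$.

\begin{lem}\label{net}
If $s$ is local, then
\[
\mathrm{(i)}\ \int\sum_{b\neq a}|s_b|^2\,d\mu_{a,4}=o(1)\quad\forall a\in\A,\qquad
\mathrm{(ii)}\ \frac1{\#\A}\sum_{a\in\A}\int|s|^2\,d\mu_{a,4}=o(1).
\]
\end{lem}

\begin{proof}
Let $d=1/32$. If $b\neq a$, $s_b(x)\neq0$ and $|x-a|\geq4-d$, then
\[
2\langle x-a,b-a\rangle=|x-a|^2+|b-a|^2-|x-b|^2\geq|b-a|^2-\tfrac34\geq\tfrac14|b-a|.
\]
So (i) follows from Lemma \ref{half}. The density of $\mu_{a,4}$ is at most $(n/32\pi)^{n/2}$, and $s$ vanishes outside $B_9$, whose volume is at most $9^n(2\pi e/n)^{n/2}$. Therefore
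\[
\frac1{\#\A}\sum_a\int|s_a|^2\,d\mu_{a,4}\leq L^2\Bigl(\frac{9\sqrt e}{16}\Bigr)^n=o(1),
\]
which together with (i) gives (ii).
\end{proof}

\section{A function whose Hessian is persistently almost degenerate}

\begin{prop}\label{fun}
There exist $f_*\in C^\infty_b(H)$ with bounded support, a bounded open set $\Omega$ and $\eps>0$ such that $\delta(\nabla h,\Omega)=0$ for every $h\in C^3_b(\Omega)$ with $\|h-f_*\|_{C^2(\Omega)}<\eps$.
\end{prop}

\begin{proof}
We begin by wrapping all the spaces $\R^n$ inside a bounded set. Let $Z_n=\bigoplus_{j\geq0}(\R^n)^{\otimes j}$, $Z=\bigoplus_nZ_n$, and
\[
\Phi_n:\R^n\to Z_n,\qquad\Phi_n(x)=e^{-|x|^2/2}\bigl(x^{\otimes j}/\sqrt{j!}\bigr)_{j\geq0}.
\]
Since $\langle\Phi_n(x),\Phi_n(x')\rangle=e^{-|x-x'|^2/2}$, the differential of $\Phi_n$ is an isometry, and its derivatives of each order are bounded independently of $n$. Let $\mathcal N=\bigcup_n\Phi_n(\R^n)$ and $q=\frac12\mathrm{dist}(\cdot,\mathcal N)^2$.

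Let $r>0$ be small, and let $\mathrm{dist}(z,\mathcal N)<r$. Then $z$ is close to just one of the sets $\Phi_n(\R^n)$. The points $x$ with $|z-\Phi_n(x)|<r$ lie in a ball of radius $O(r)$, on which $x\mapsto\frac12|z-\Phi_n(x)|^2$ has Hessian at least $I/2$. So there is a unique nearest point $\Phi_n(\xi(z))$, and by the implicit function theorem $\xi$ is smooth, with derivatives of each order bounded independently of $n$. Moreover $\nabla q(z)=z-\Phi_n(\xi(z))$, so $D^2q-I$ has finite rank.

Let $Y=\ell^2(\N,H)$. Fix smooth functions $\alpha:\R\to[-1,1]$ and $\beta:\R\to[0,1]$ with
\[
\alpha=-1\mbox{ on }[0,1],\quad\alpha=1\mbox{ on }[4,\infty[,\qquad\beta=1\mbox{ on }[0,4],\quad\beta=0\mbox{ on }[9,\infty[.
\]
For each $n$ choose a dense sequence $(a_j)$ in $\R^n$. For $x\in\R^n$, let $A(x)$ and $\Lambda(x)$ be the operators on $Y$ which multiply the $j$-th block by $\alpha(|x-a_j|^2)$ and by $\beta(|x-a_j|^2)$. Their derivatives in $x$ are bounded independently of $n$, and $A\geq I-2\Lambda^2$. We identify $H$ with $Z\times Y$ and set
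\[
\Omega=\{(z,y)\mid q(z)+\tfrac12|y|^2<r^2/8\},\qquad f_*(z,y)=q(z)+\tfrac12\langle A(\xi(z))y,y\rangle\quad\mbox{on }\Omega.
\]
A cut-off function of $q+\frac12|y|^2$ extends $f_*$ to $H$ as required.

Let $\eps$ be small, let $h$ be as in the statement, and assume that $\delta(\nabla h,\Omega)>0$. Then there is $\tau\in]0,1/2]$ such that
\begin{equation}\label{gap}
|\nabla h|<\tau\quad\Longrightarrow\quad\gamma(D^2h)>\tau.
\end{equation}
From now on, constants may depend on $h$ and $\tau$, but not on $n$.

The first step is to find many almost critical points. Set
\[
\hat h=h+\tfrac12\langle(I-A(\xi(z)))y,y\rangle=q+\tfrac12|y|^2+(h-f_*).
\]
For $x\in\R^n$, let $p_t(x)=(z_t(x),y_t(x))$ be the negative gradient flow line of $\hat h$ starting at $(\Phi_n(x),0)$. Since $\hat h$ decreases, $q+\frac12|y|^2\leq2\eps$ along it. So it exists for all $t\geq0$, and
\[
\int_0^\infty|\nabla\hat h(p_t(x))|^2\,dt\leq2\eps\leq1.
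\]
Put $t_0=16/\tau^2$. For $t\leq t_0$ the map $p_t$ is Lipschitz, uniformly in $n$, and the flow line has length at most $\sqrt{t_0}$. Hence there is a constant $D$ with $|\xi(z_t(x))-x|\leq D-3$. Let $R=4D$ and $\mu=\mu_{0,R}$. By Fubini's theorem we can fix $t\leq t_0$, depending on $n$, such that
\[
\int|\nabla\hat h(p_t(x))|\,d\mu\leq\tau/4.
\]
Write $\xi_x=\xi(z_t(x))$. The $j$-th component of $\Lambda(\xi_x)y_t(x)$ vanishes for $|x-a_j|\geq D$, so Lemma \ref{ball} gives $\int|\Lambda(\xi_x)y_t(x)|^2\,d\mu=o(1)$. The function $h-\hat h$ and its gradient involve only the blocks with $|\xi(z)-a_j|\leq2$, so $|\nabla h-\nabla\hat h|\leq C|\Lambda(\xi(z))y|$. Thus the Lipschitz function $|\nabla h(p_t(x))|$ has mean at most $\tau/4+o(1)$. Its variance is $o(1)$, so
\[
E=\{x\in\R^n\mid|\nabla h(p_t(x))|<\tau\}\quad\mbox{has measure}\quad\mu(E)=1-o(1).
\]

The second step is to study $Q(x)=D^2h(p_t(x))$. It is Lipschitz in $x$, because $h\in C^3_b$. Since $|y_t|\leq2\sqrt\eps$, for $\eps$ small (independently of $h$) we have
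\begin{equation}\label{hess}
Q(x)=\bigl(I\oplus A(\xi_x)\bigr)+(\mbox{finite rank})+(\mbox{norm at most }1/4).
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, with compact support in $]-\infty,0]$, and equal to $1$ on $[-\sup\|D^2h\|,-\tau]$. Set $P(x)=\chi(Q(x))$. By the Fourier inversion formula, $P$ is Lipschitz. Moreover $PQP\leq0$, and by \eqref{gap} the operator $P(x)^2-P(x)$ is compact for $x\in E$.

The third step is to transport negative directions across $E$. Given $x',x\in\R^n$ and $N\in\N$, let
\[
x_l=\cos\tfrac{l\pi}{2N}\,x'+\sin\tfrac{l\pi}{2N}\,x,\qquad l=0,\dots,N.
\]
Fix $N$, independent of $n$, such that $\|P(x_{l+1})-P(x_l)\|\leq1/2$ whenever $|x|,|x'|\leq2R$. If $x$ and $x'$ are independent with law $\mu$, each $x_l$ has law $\mu$. So for $n$ large we can fix $x'\in E$ with $|x'|\leq2R$ such that
\[
E'=\{x\mid|x|\leq2R,\ x_0,\dots,x_N\in E\}\quad\mbox{has measure}\quad\mu(E')\geq1/2.
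\]
The operator $A(\xi_{x'})$ has the eigenvalue $-1$ with infinite multiplicity, so by \eqref{hess} the essential spectrum of $Q(x')$ meets $[-5/4,-3/4]$. Hence there are unit vectors $w_i\rightharpoonup0$ with $P(x')w_i-w_i\to0$. Set
\[
v_i(x)=P(x_N)\cdots P(x_1)w_i,\qquad s^i(x)=\Lambda(\xi_x)\,\mathrm{pr}_Yv_i(x).
\]

Let $x\in E'$. The sequence $P(x_l)\cdots P(x_1)w_i$ is weakly null, and it is asymptotically fixed by $P(x_l)$ because $P(x_l)^2-P(x_l)$ is compact. So applying $P(x_{l+1})$ asymptotically preserves at least half of its norm, and $\liminf_i|v_i(x)|\geq2^{-N}$. On the other hand $\langle Q(x)v_i,v_i\rangle\leq0$. By \eqref{hess} and $A\geq I-2\Lambda^2$,
\[
\limsup_{i\to\infty}\bigl(\tfrac34|v_i(x)|^2-2|s^i(x)|^2\bigr)\leq0.
\]
Fatou's lemma now gives $\liminf_i\int|s^i|^2\,d\mu\geq\frac3{16}4^{-N}$. But the maps $s^i$ are bounded and Lipschitz uniformly in $i$ and $n$, and their $j$-th components vanish for $|x-a_j|\geq D$. For $n$ large this contradicts Lemma \ref{ball}.
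\end{proof}

\section{A map whose differential is persistently almost degenerate}

The perturbations which occur in Theorem \ref{B} need not be gradients, and they require a different model.

\begin{prop}\label{map}
There exist $F_*\in C^\infty_b(H,H)$ with bounded support and a bounded open set $\Omega$ such that $\delta(F,\Omega)=0$ for every $F\in C^2_b(\Omega,H)$ with $\|F-F_*\|_{C^1(\Omega)}<1/4$.
\end{prop}

\begin{proof}
Let $S$ be an isometry of $H$ whose range has infinite codimension. Let $\beta:\R\to[0,1]$ be smooth, equal to $1$ on $[0,65/4]$ and to $0$ on $[33/2,\infty[$, and put $\beta_a(x)=\beta(|x-a|^2)$. Given $n$, let $\A$ be as in Lemma \ref{net} and $Y=\ell^2(\A,H)$. Let $T(x)$ act on the $a$-th block of $Y$ as $I+\beta_a(x)(S-I)$. For $\bx=(x,x')\in\R^n\times\R^n$ and $\eta\in Y\times Y$ set
\[
\bT(\bx)=T(x)\oplus T(x')^*,\qquad F_n(\bx,\eta)=\bT(\bx)\eta,\qquad\Omega_n=\{|x|<10,\ |x'|<10,\ |\eta|<1\}.
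\]
Identify the domain and the target of $F_n$ isometrically with $H$. On $B_{20}\supset\Omega_n$ the derivatives of $F_n$ are bounded independently of $n$. We cut $F_n$ off outside $B_{20}$, keeping it unchanged on $B_{15}$, and translate it to the ball centered at $50e_n$, where $(e_n)$ is an orthonormal sequence. The sum of these maps is $F_*$, and $\Omega$ is the union of the translated sets $\Omega_n$.

Write $F=F_n+E$ on $\Omega_n$. By the contraction principle, the equation $\eta=-E(\bx,\eta)$ has a solution $\eta(\bx)$ of norm at most $1/4$. Put $p(\bx)=(\bx,\eta(\bx))$ and $K(\bx)=\partial_\eta E(p(\bx))$. Both are Lipschitz uniformly in $n$, $\|K\|\leq1/4$, and
\[
F(p(\bx))=(\bT(\bx)-I)\eta(\bx),\qquad\partial_\eta F(p(\bx))=\bT(\bx)+K(\bx).
\]

Choose $a,a'$ uniformly in $\A$, and then $x,x'$ with laws $\mu_{a,4},\mu_{a',4}$, the pairs $(a,x)$ and $(a',x')$ being independent. The event $\beta_a(x)=\beta_{a'}(x')=1$ has probability $1-o(1)$. We denote by $\mathbb E$ the integral over this event. It is enough to prove that $|F|$, $\gamma(DF^*)$ and $\gamma(DF)$, evaluated at $p(\bx)$, have square integral $o(1)$.

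Let $\zeta(\bx)\in Y\times Y$ be bounded and Lipschitz. For fixed $x'$, the first component of $(\bT-I)\zeta$ extends by zero to a local Lipschitz map of $x\in\R^n$. For fixed $x$, the second one extends to a local Lipschitz map of $x'$. The same holds with $\bT^*$ in place of $\bT$. Taking $\zeta=\eta$, Lemma \ref{net} (ii) gives $\mathbb E|F(p)|^2=o(1)$.

Let $V$ be the isometry of $Y\times Y$ which acts as $S$ on the $a$-th block of the first factor, and as the identity on all other blocks. Take an orthonormal sequence $(\lambda^0_i)$ in $\ker V^*$, and set
\[
\lambda_i(\bx)=(I+VK(\bx)^*)^{-1}\lambda_i^0.
\]
Then $|\lambda_i|\geq4/5$, $\lambda_i\rightharpoonup0$, and $(V+K)^*\lambda_i=0$. On our event,
\[
(\partial_\eta F)^*\lambda_i=(\bT-V)^*\lambda_i
\]
is the vector $(\bT^*-I)\lambda_i$ with the $a$-th block of its first component deleted. Lemma \ref{net} (i) applies to the first component. Lemma \ref{net} (ii) applies to the second one, because the map $\lambda_i$ does not depend on $a'$. Hence $\mathbb E|(\partial_\eta F)^*\lambda_i|^2=o(1)$, uniformly in $i$. The operator $\partial_\bx F$ has finite rank, so $(\partial_\bx F)^*\lambda_i\to0$. By Fatou's lemma, $\mathbb E\,\gamma(DF(p)^*)^2=o(1)$.

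Finally, let $V'$ act as $S$ on the $a'$-th block of the second factor, and as the identity elsewhere. Let $\kappa_i=(I+V'K)^{-1}\kappa_i^0$, with $(\kappa_i^0)$ orthonormal in $\ker V'^*$. Then $\partial_\eta F\,\kappa_i=(\bT-V'^*)\kappa_i$. The same argument, with the two factors exchanged, gives $\mathbb E\,\gamma(DF(p))^2=o(1)$.
\end{proof}

\section{Inserting the models by small perturbations}

The next lemma is an instance of the stabilization of polynomials, see \cite{hh95}. We include a proof. In this section $K$ and $K'$ are infinite dimensional Hilbert spaces, subspaces are closed, and polynomials are continuous.

\begin{lem}\label{stab}
Let $P:K\to\R$ be a homogeneous polynomial of degree $m$, and let $\eps>0$. There are an infinite dimensional subspace $K_1$ and $c\in\R$ such that $|P(u)-c|u|^m|\leq\eps|u|^m$ on $K_1$. If $m$ is odd, we can take $c=0$.
\end{lem}

\begin{proof}
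We argue by induction, the case $m=0$ being trivial. Write $P(te+w)=P(w)+\sum_{j=1}^mt^jP_j(e;w)$, where $P_j(e;\cdot)$ is homogeneous of degree $m-j$. The induction hypothesis lets us choose an orthonormal sequence $(e_i)$ and bounded numbers $c_{ij}$ such that
\[
\bigl|P_j(e_i;w)-c_{ij}|w|^{m-j}\bigr|\leq\eps2^{-i}\qquad\mbox{for }w\in\mathrm{span}\{e_l\mid l>i\},\ |w|\leq1.
\]
Passing to a subsequence, $|c_{ij}-c_j|\leq\eps2^{-i}$ for some $c_j$. For a finite sum $u=\sum t_ie_i$ of norm one, put $\rho_i=(\sum_{l>i}t_l^2)^{1/2}$. By telescoping,
\[
\Bigl|P(u)-\sum_{j=1}^mc_j\sum_it_i^j\rho_i^{m-j}\Bigr|\leq2m\eps.
\]
Let $K_1$ be spanned by the vectors $\sum_{i\in I}(-1)^ie_i$, where $I$ runs over consecutive intervals of length $2N$. For a unit vector of $K_1$ we have $|t_i|\leq N^{-1/2}$ and $t_{2l}=-t_{2l-1}$. The inner sum is at most $N^{-1/2}$ in absolute value for $j\geq3$. The same holds for $j=1$, by pairing consecutive terms and using that $\rho_i$ is monotone. For $j=2$ it is a Riemann sum of mesh at most $1/N$ for $\int_0^1s^{(m-2)/2}\,ds$. For $N$ large, $P$ is therefore within $3m\eps$ of a constant on the unit sphere of $K_1$, which suffices because $\eps$ is arbitrary. If $m$ is odd this constant is at most $3m\eps$ in absolute value, since $P(-u)=-P(u)$.
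\end{proof}

\begin{lem}\label{vec}
Let $P:K\to K'$ be a homogeneous polynomial of degree $m$, and let $\eps>0$. There are subspaces $K_1\subset K$, $K_1'\subset K'$ of infinite dimension and codimension such that $|\Pi P(u)|\leq\eps|u|^m$ on $K_1$, where $\Pi$ is the orthogonal projection onto $K_1'$.
\end{lem}

\begin{proof}
We choose orthonormal sequences $(u_j)$ in $K$ and $(\lambda_j)$ in $K'$. Suppose that the first $j-1$ terms are chosen, together with an infinite dimensional subspace $L$, orthogonal to $u_1,\dots,u_{j-1}$, in which the later $u_i$ must lie. Write
\[
P\Bigl(\sum_{i<j}t_iu_i+w\Bigr)=\sum_\alpha t^\alpha P_\alpha(w),
\]
a sum of $N$ terms, say. Let $\Lambda\subset K'$ be a subspace of dimension $N+1$ orthogonal to $\lambda_1,\dots,\lambda_{j-1}$. Applying Lemma \ref{stab} finitely many times, we can shrink $L$ and find linear forms $c_\alpha$ on $\Lambda$ with
\[
\bigl|\langle\lambda,P_\alpha(w)\rangle-c_\alpha(\lambda)|w|^{m-|\alpha|}\bigr|\leq\eps2^{-j}/N
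\]
for $\lambda\in\Lambda$ and $w\in L$ of norm at most one. Choose a unit vector $\lambda_j$ annihilated by all the $c_\alpha$, choose a unit vector $u_j\in L$, and continue with $L\cap u_j^\perp$. Then $|\langle\lambda_j,P\rangle|\leq\eps2^{-j}$ on the unit sphere of the span of all the $u_i$. The spans of the $u_{2j}$ and of the $\lambda_{2j}$ have the required properties.
\end{proof}

We shall use the Lyapunov--Schmidt reduction. Let $F$ be defined near $p$, and let $K,K'$ be infinite dimensional subspaces of its domain and target spaces. Write points as $p+u+v$, with $u\in K$, $v\in K^\perp$, and write $F=(F_1,F_2)\in K'\oplus K'^\perp$. We call $F$ \emph{reducible} at $p$ if $F_2(p)=0$ and $\partial_vF_2(p)$ is invertible. Then $F_2=0$ defines $v=v(u)$, and the \emph{reduced map} is
\[
F^\flat(u)=F_1(p+u+v(u)).
\]
If $F=\nabla f$ we always take $K'=K$. Then $F^\flat$ is the gradient of $f^\flat(u)=f(p+u+v(u))$, which is as smooth as $f$. We record three facts.

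\begin{description}
\item[(R1)] Adding to $F$ a $K'$-valued function of $u$ adds the same function to $F^\flat$. A reduction of $F^\flat$ is a reduction of $F$.
\item[(R2)] At $p+u+v(u)$ we have $|F|=|F^\flat|$, $\gamma(DF)\leq\gamma(DF^\flat)$ and $\gamma(DF^*)\leq\gamma((DF^\flat)^*)$.
\item[(R3)] If $F$ is $C^2_b$ near $p$, every $\tilde F$ which is $C^1$-close to $F$ has a reduced map on a ball depending only on $F_2$. As $\tilde F\to F$ in $C^1$, $\tilde v\to v$ uniformly and $\tilde F^\flat\to F^\flat$ in $C^1$. If $\tilde F$ is $C^2_b$, so is $\tilde F^\flat$.
\end{description}

Facts (R1) and (R3) follow from the implicit function theorem. For (R2), notice that $DF$ maps $(w,Dv\,w)$ to $(DF^\flat w,0)$, while $DF^*$ maps $(\lambda,-(\partial_vF_1(\partial_vF_2)^{-1})^*\lambda)$ to $((DF^\flat)^*\lambda,0)$.

\begin{lem}\label{flat}
Let $V\subset H$ be open and $\eps>0$.
\begin{enumerate}
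\item Let $F\in C^\ell(V,H)$, $2\leq\ell<\infty$, with $\delta(F,V)=0$. There is $\psi\in C^\infty_b(H,H)$ with $\|\psi\|_{C^\ell}<\eps$ such that $F+\psi$ is reducible at some $p\in V$, with reduced map $o(|u|^\ell)$.
\item Let $f\in C^\ell(V)$, $3\leq\ell<\infty$, with $\delta(\nabla f,V)=0$. There is $\psi\in C^\infty_b(H)$ with $\|\psi\|_{C^\ell}<\eps$ such that $\nabla(f+\psi)$ is reducible at some $p\in V$, with reduced function $\mathrm{const}+o(|u|^\ell)$. Moreover, the essential spectrum of $D^2(f+\psi)(p)$ contains both positive and negative numbers.
\end{enumerate}
\end{lem}

\begin{proof}
We shall choose a point $p_0$ and add finitely many polynomials in $x-p_0$, of degree at most $\ell$. The first has coefficients $O(\eps')$, where $\eps'$ is much smaller than $\eps$. The later ones can be taken as small as we wish, and $p$ as close to $p_0$ as we wish. The perturbation $\psi$ is their sum, multiplied by a standard cut-off function equal to $1$ on the unit ball about $p_0$.

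(i) Choose $p_0$ where $|F|+\gamma(T)+\gamma(T^*)<\eps'$, with $T=DF(p_0)$. Let $K,K'$ be the spectral subspaces of $T^*T$ and $TT^*$ for $[0,\eps'^2]$. They are infinite dimensional, and $T$ maps $K^\perp$ isomorphically onto $K'^\perp$. Let $P_K$ be the orthogonal projection onto $K$. After subtracting $F(p_0)+TP_K(x-p_0)$, the map is reducible at $p_0$ with reduced map $o(|u|)$.

Suppose that the reduced map is $P(u)+o(|u|^m)$, with $P$ homogeneous of degree $m$ and $2\leq m\leq\ell$. Take $K_1,K_1',\Pi$ from Lemma \ref{vec}, and write $u=u_1+v$ with $u_1\in K_1$, $v\perp K_1$. Subtract the small polynomial $\Pi P(u_1)$, and add a small isomorphism from $K\ominus K_1$ onto $K'\ominus K_1'$, applied to $v$. We can now reduce to $K_1,K_1'$. Since $v(u_1)=O(|u_1|^m)$, the new reduced map is $o(|u_1|^m)$. We conclude by (R1) and induction on $m$.

(ii) Choose $p_0$ in the same way for $F=\nabla f$, and subtract the quadratic polynomial whose gradient was subtracted above. Now $K=K'$ is the kernel of the Hessian. Split it into three infinite dimensional orthogonal subspaces, add $\eps'(|u_+|^2-|u_-|^2)$ on two of them, and reduce to the third. The Hessian now has essential spectrum of both signs, and this survives the later steps. The reduced function is $\mathrm{const}+o(|u|^2)$.

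Suppose that the reduced function is $\mathrm{const}+P(u)+o(|u|^m)$, with $P$ homogeneous of degree $m$ and $3\leq m\leq\ell$. Take $K_1$ and $c$ from Lemma \ref{stab}. Subtract the small polynomial $P(u_1)-c|u_1|^m$, add a small positive multiple of $|v|^2$, and reduce to $K_1$. Since $v(u_1)=O(|u_1|^{m-1})$ and $2m-2>m$, the new reduced function is
\[
h(u)=h(0)+c|u|^m+o(|u|^m),\qquad u\in K_1.
\]
If $c=0$, the inductive step is complete. Otherwise $m$ is even and $m\geq4$. As $\rho\to0$,
\[
h_\rho(u):=\rho^{-m}\bigl(h(\rho u)-h(0)\bigr)-\tfrac{cm}2|u|^2\ \longrightarrow\ h_0(u):=c\bigl(|u|^m-\tfrac m2|u|^2\bigr)
\]
in $C^m$ on bounded sets. The unit sphere is a critical manifold of $h_0$, non-degenerate in the radial direction. So, if $e\in K_1$ is a unit vector, $\nabla h_0$ is reducible at $e$ to $K_2=K_1\cap e^\perp$, with constant reduced function. For $\rho$ small, $\nabla h_\rho$ is reducible to $K_2$ at a point $s_\rho e$, with $s_\rho\to1$.

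The $m$-jet of a reduced function depends continuously on the $m$-jet of the function at the base point. Hence the Taylor polynomial $T_\rho$ of order $m$ of $h_\rho^\flat-h_\rho^\flat(0)$ tends to $0$. Subtract from $h$ the polynomial
\[
\tfrac{cm}2\rho^{m-2}|u|^2+\rho^mT_\rho(P_{K_2}u/\rho),
\]
whose coefficients tend to $0$ with $\rho$. The gradient of the result is reducible at $\rho s_\rho e$, with reduced function $\mathrm{const}+o(|u|^m)$. This completes the inductive step.
\end{proof}

\begin{prop}\label{key}
In both cases of Lemma \ref{flat} there are $\psi\in C^\infty_b$ with $\|\psi\|_{C^\ell}<\eps$, open sets $V_0,V_1$ of diameter less than $\eps$ with disjoint closures contained in $V$, and $\eta>0$, with the following properties.
\begin{enumerate}
\item If $\tilde F\in C^2_b(V,H)$ and $\|\tilde F-F-\psi\|_{C^1(V)}<\eta$, then $\delta(\tilde F,V_0)=\delta(\tilde F,V_1)=0$.
\item If $h\in C^3_b(V)$ and $\|h-f-\psi\|_{C^2(V)}<\eta$, then $\delta(\nabla h,V_0)=\delta(\nabla h,V_1)=0$, and $D^2h$ has infinite index and co-index on $\overline V_0\cup\overline V_1$.
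\end{enumerate}
\end{prop}

\begin{proof}
We prove (ii). By Lemma \ref{flat} we may assume that $f$ itself satisfies the conclusion of that lemma at $p$. Identify $K$ with $H$. Let $\Omega_0=\Omega$ be the set of Proposition \ref{fun}, and let $\Omega_1=\Omega+b$ and $f_{**}=f_*+f_*(\cdot-b)$, with $|b|$ large. Set
\[
\psi(p+u+v)=\kappa r^\ell f_{**}(u/r),\qquad0<r\leq1.
\]
Its $C^\ell$ norm is $O(\kappa)$, uniformly in $r$, and we fix $\kappa>0$ small. By (R1), the reduced function of $f+\psi$ becomes, after rescaling,
\[
u\mapsto(\kappa r^\ell)^{-1}\bigl(f^\flat(ru)-f^\flat(0)\bigr)+f_{**}(u).
\]
As $r\to0$, this tends to $f_{**}$ in $C^2$ on bounded sets.

Fix $r'>0$ small, and then $r$ much smaller. Set $V_i=\{p+u+v\mid u\in r\Omega_i,\ |v|<r'\}$. For $\eta$ small, (R3) shows that the reduced function of $h$, rescaled in the same way, satisfies the assumptions of Proposition \ref{fun} on $\Omega_0$ and on $\Omega_1$. Then $\delta(\nabla h,V_i)=0$ by (R2). On $\overline V_0\cup\overline V_1$ the operator $D^2h$ is close to $D^2f(p)$, so it has essential spectrum of both signs.

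The proof of (i) is the same, using Proposition \ref{map} and identifying also $K'$ with $H$.
\end{proof}

\section{Proof of the theorems}

\begin{lem}\label{game}
Let $g\mapsto F_g$ be a continuous map from a topological space $\mathcal X$ to $C^1_b(V,H)$. Assume the following.

$(*)$ If $W\subset V$ is open, $\delta(F_g,W)=0$ and $\eps>0$, then every neighborhood of $g$ contains a non-empty open set $\mathcal O$ for which there are open sets $W_0,W_1$, of diameter less than $\eps$ and with disjoint closures contained in $W$, such that $\delta(F_{g'},W_0)=\delta(F_{g'},W_1)=0$ for all $g'\in\mathcal O$.

Then $\mathcal W=\{g\mid\delta(F_g,V)=0\}$ is the closure of its interior. For a generic $g$ in this interior, $F_g$ has a Cantor set of zeroes at which $DF_g$ is not semi-Fredholm.
\end{lem}

\begin{proof}
The set $\mathcal W$ is closed, and by $(*)$ its interior is dense in it. In the Banach--Mazur game, two players alternately choose a decreasing sequence of non-empty open sets. A set is residual if the second player can force the intersection to lie inside it \cite[Theorem 8.33]{kec95}. We play in the interior of $\mathcal W$, starting with $W_\emptyset=V$.

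Before the $j$-th move, the second player has open sets $W_\sigma$, $\sigma\in\{0,1\}^{j-1}$, such that $\delta(F_g,W_\sigma)=0$ for all $g$ in the set just chosen by the first player. The second player applies $(*)$ with $\eps=2^{-j}$ to each $W_\sigma$ in turn. This gives sets $W_{\sigma0},W_{\sigma1}$ and a smaller open subset of $\mathcal X$, which is the reply.

Let $g$ belong to all the sets played. The set $\bigcap_j\bigcup_{|\sigma|=j}\overline W_\sigma$ is a Cantor set in $V$. By continuity, $|F_g|+\gamma(DF_g)+\gamma(DF_g^*)$ vanishes on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(ii) Take $\mathcal X=C^k_b(M)$ and $F_f=\nabla f$. A neighborhood of $f$ contains a $C^\ell$-ball, with $\ell=k$ if $k$ is finite, and with some finite $\ell\geq3$ otherwise. So $(*)$ follows from Proposition \ref{key} (ii). The Cantor set lies in the closure of the sets $W_0,W_1$ of the first move, where the Hessian has infinite index and co-index. The set $\mathcal W$ contains the zero function.

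(i) This part is the classical argument. Openness is clear. Let $\delta(\nabla f,M)=9c>0$, and consider the functions $h$ with $\|h-f\|_{C^2}<c$. Cover $M$ by countably many closed balls $B$, with centers $p$, such that $\nabla f$ and $D^2f$ oscillate by less than $c$ on the concentric ball of twice the radius. If $|\nabla f(p)|\geq3c$, then $h$ has no critical points in $B$. Otherwise $\gamma(D^2f(p))>3c$. Then $D^2h$ is Fredholm of index $0$ on the doubled ball, and
\[
|\nabla h(z)-\nabla h(z')|\geq\tfrac c2|z-z'|-\tfrac{5c}2|P(z-z')|\qquad\forall z,z'\in B,
\]
where $P$ is the finite rank spectral projection of $D^2f(p)$ for $[-5c/2,5c/2]$. So $\nabla h$ is proper on $B$, and being Morse on $B$ is an open condition. It is dense by the Sard--Smale theorem, because we can add to $h$ a small linear function, cut off outside $B$. Thus Morse functions are residual near each uniformly Fredholm function, and hence in the whole open set.
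\end{proof}

In the same way, Proposition \ref{key} (i) gives a statement for maps. In $C^k_b(M,H)$, $2\leq k\leq\infty$, the set $\{F\mid\delta(F,M)=0\}$ is the closure of its interior, and $0$ is a critical value of a generic map in this interior.

\medskip

We turn to Theorem \ref{B}. Let $g_0\in\G$ have a flow line from $x$ to $y$. Choose a point $q$ on it, in the neighborhood of $x$ where the derivatives of $f$ are bounded. Near $q$ take coordinates $(s,w)\in\R\times H_0$ with $q=(0,0)$ and $s=f(q)-f$, such that the change of coordinates and its inverse have bounded derivatives of every order.

Let $\Psi_g(s,w)$ be the point at level $s$ on the flow line of $-\mathrm{grad}_gf$ through $(0,w)$. There are $\sigma>0$, a ball $B\subset H_0$ about $0$ and an open neighborhood $\G_0$ of $g_0$ such that, for $g\in\G_0$, $\Psi_g$ is a diffeomorphism of $[0,\sigma]\times B$ onto its image, and $\Psi_g^{\pm1}$ have bounded derivatives of every order. The $w$-component of $\Psi_g(\sigma,\cdot)$ is the holonomy $h_g:B\to H_0$.

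\begin{lem}\label{real}
Let $g\in\G_0$. Let $(\theta_s)_{0\leq s\leq\sigma}$ be an isotopy of $B$ supported in $\frac12B$, equal to the identity for $s$ near $0$ and to $\theta_\sigma$ for $s$ near $\sigma$, such that $\theta_s^{\pm1}(w)$ have bounded derivatives of every order in $(s,w)$. Then there is $g'\in\G$, equal to $g$ outside $\Psi_g(]0,\sigma[\times B)$, whose holonomy is $h_g\circ\theta_\sigma$. Moreover, $g'$ is $C^\ell$-close to $g$ if $\theta$ is $C^{\ell+1}$-close to the identity.
\end{lem}

\begin{proof}
Let $\nu=\nabla f$ and $\Gamma=G^{-1}$, so that $X=-\mathrm{grad}_gf=-\Gamma\nu$. In the coordinates given by $\Psi_g$ we have $X=\lambda\,\partial_s$, with $\lambda>0$. Set $X'=\lambda(\partial_s+Y_s)$, where $Y_s$ generates $\theta_s$, and $X'=X$ elsewhere. The flow lines of $X'$ in the box are the curves $s\mapsto\Psi_g(s,\theta_s(w))$. The field $\zeta=X-X'$ is orthogonal to $\nu$, so the symmetric operator
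\[
\Gamma'=\Gamma+|\nu|^{-2}(\zeta\otimes\nu+\nu\otimes\zeta)+C\,\zeta\otimes\zeta
\]
satisfies $-\Gamma'\nu=X'$. In the box, $|\nu|$ is bounded away from zero and $\Gamma'\geq\Gamma-(C|\nu|^2)^{-1}I$. So $\Gamma'$ is uniformly positive for a large constant $C$, independent of $\theta$. Let $g'$ be given by $\Gamma'^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) Choose the above flow line through the given point. Let $E\subset H_0$ be the tangent space of $W^u(x;g_0)\cap\{s=0\}$ at $q$. Let $E'\subset H_0$ be the orthogonal complement of the tangent space of $W^s(y;g_0)\cap\{s=\sigma\}$ at $h_{g_0}(0)$.

We use the stable manifold theorem with its dependence on the vector field, which follows from its proof by the implicit function theorem (see \cite{am06}). For $g$ near $g_0$, flowing the local unstable manifold of $x$ down to the level $s=0$ gives a graph
\[
a_g(u)=u+\alpha_g(u),\qquad\alpha_g(u)\in E^\perp,
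\]
over a small ball $V\subset E$. Flowing the local stable manifold of $y$ up to the level $s=\sigma$ gives, near $h_{g_0}(0)$, the zero set of a map
\[
b_g(w)=P_{E'}w-\beta_g(w-P_{E'}w),
\]
with $\beta_g$ taking values in $E'$. Shrinking $V$ and $\G_0$, we have $a_g(V)\subset\frac14B$, and
\[
F_g=b_g\circ h_g\circ a_g:V\to E'
\]
is smooth, has bounded second derivatives, and depends continuously on $g\in\G_0$ in $C^1_b$.

Distinct zeroes of $F_g$ give distinct flow lines from $x$ to $y$. Along such a line, the intersection is transverse if and only if $DF_g$ is surjective, and the tangent spaces are a semi-Fredholm pair if and only if $DF_g$ is semi-Fredholm. So by hypothesis $E$ and $E'$ are infinite dimensional, and $\delta(F_{g_0},V)=0$.

Let $g\in\G_0$, and let $\psi\in C^\infty_b(E,E')$ be small in $C^{\ell+1}$. Apply Lemma \ref{real} to
\[
\theta_s(w)=h_g^{-1}\bigl(h_g(w)+\kappa(s)\chi(w)\psi(P_Ew)\bigr).
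\]
Here $\kappa$ is $0$ near $0$ and $1$ near $\sigma$, while $\chi$ is $1$ on $\frac14B$ and is supported in $\frac13B$. The resulting $g'$ differs from $g$ only between the levels $0$ and $\sigma$, so $a_{g'}=a_g$ and $b_{g'}=b_g$. Hence
\[
F_{g'}(u)=b_g\bigl(h_g(a_g(u))+\psi(u)\bigr)=F_g(u)+\psi(u).
\]
Taking $\ell$ large and $\psi$ small, $g'$ lies in any prescribed neighborhood of $g$. Therefore Proposition \ref{key} (i) yields $(*)$ for $\mathcal X=\G_0$. We conclude by Lemma \ref{game}, taking for $\mathcal U$ the interior of $\mathcal W$.

(ii) Start with $g\in\G$ having a flow line from $x$ to $y$, and construct the box around it. Let $E_u\subset H_0$ be the tangent space of $W^u(x;g)\cap\{s=0\}$ at $q$, and let $E_s$ be that of $W^s(y;g)\cap\{s=0\}$. Both have infinite dimension and codimension, so $LE_u=E_s$ for some $L\in GL(H_0)$.

This group is connected \cite{kui65}, so $L$ is a finite product of operators $L_i$ close to $I$. Let $\theta_s$ be the composition of the maps $w\mapsto w+\kappa(s)\chi(w)(L_i-I)w$. It satisfies the assumptions of Lemma \ref{real}, and $\theta_\sigma(w)=Lw$ near $0$. For the resulting Riemannian structure $g_0$, the flow line through $q$ still joins $x$ to $y$. Along it, $W^u(x;g_0)$ and $W^s(y;g_0)$ have the same tangent space. This space has infinite dimension and codimension, so the pair is not semi-Fredholm.
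\end{proof}

\end{document}
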